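# A short proof of blow-up for linear perturbations of the Yamabe equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esposito, Pistoia and Vétois constructed blowing-up solutions of the linearly perturbed Yamabe equation in dimensions $N\ge 6$. We give a short, complete proof of their theorem. It uses the expansion of the metric only to second order, with no corrector, no conformal normal coordinates and no Green function. The projected Lyapunov–Schmidt system is replaced by one unconstrained functional.

## 1. Introduction

Let $(M,g)$ be a smooth, closed, connected Riemannian manifold of dimension $N\ge6$ with positive Yamabe invariant. Let $S_g$ be its scalar curvature and $W$ its Weyl tensor. Put
$$m=\frac{N-2}{2},\qquad p=\frac{N+2}{N-2},\qquad \alpha=\frac{N-2}{4(N-1)},\qquad L_g=-\operatorname{div}_g\nabla+\alpha S_g .$$
Given $h\in C^{0,\theta}(M)$ with $0<\theta<1$, consider
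$$L_gu+\varepsilon hu=u^p,\qquad u>0\quad\text{on }M. \tag{1}$$
A sequence of solutions *blows up at* $\xi_0$ if its supremum over each neighbourhood of $\xi_0$ tends to infinity.

Fix any constants $c_2,c_3>0$, and define on $(0,\infty)\times M$
$$\widetilde E(d,\xi)=c_2d^2h(\xi)-c_3d^4|W(\xi)|^2 .$$
Call a nonempty compact set $\mathcal D\subset(0,\infty)\times M$ *stable* if, for every compact neighbourhood $K$ of $\mathcal D$, every $C^1$ function sufficiently close to $\widetilde E$ in $C^0(K)$ has a critical point in $K$. The $C^0$-stable critical sets of [6] are stable by definition.

**Theorem** (Esposito–Pistoia–Vétois [6, Theorems 1.2 and 1.1]).

**(a)** *Let $\mathcal D$ be stable. For every small $\varepsilon>0$, equation (1) has a solution $u_\varepsilon\in C^{2,\theta}(M)$ with the following property. Every sequence $\varepsilon\to0$ has a subsequence along which $u_\varepsilon$ blows up at a point $\xi_0$ of the projection of $\mathcal D$ to $M$.*

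**(b)** *Suppose that $\max_M h>0$ and $\inf\{|W(\xi)|:h(\xi)>0\}>0$. Then the same conclusion holds with $\xi_0$ a maximum point of $E=h/|W|$.*

Where $h\le0$, the quotient $E$ is nonpositive or undefined, so its maximum is understood over $\{h>0\}$. In [6] it is also assumed that $M$ is not locally conformally flat and not conformal to the round sphere. We do not need to assume this separately.

### Earlier proofs

All the proofs I know combine an energy expansion, going back to Aubin [2], with a Lyapunov–Schmidt reduction.

- The original proof [6] adds a corrector to the standard bubble and expands the area of geodesic spheres to fourth order. It then evaluates a series of integrals to see that the terms involving the Ricci and scalar curvatures cancel. The reduction is quoted as standard.
- The companion paper [7] uses a smooth family of conformal normal coordinates [8] of order greater than $N$, together with the expansion of the Green function. It also covers $N=4,5$, locally conformally flat manifolds and several bubbles, which are not treated here.
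- The shortest route I know is the one used by Robert and Vétois [9] for a related problem. They take a cut-off bubble in conformal normal coordinates, the energy expansion from [7], and the general reduction theorem of [10]. The Weyl tensor enters through the Lee–Parker formula for the Laplacian of the scalar curvature in these coordinates. That formula rests on an inductive construction of the conformal factor and a fourth-order expansion of $\det g$.

### What is new

The theorem is due to [6], as is the plan of expanding a function of the scale and centre of a bubble. What is new is a simpler proof of each of the two main steps.

1. **The energy expansion (Sections 3–4).** We add one explicit cubic term to normal coordinates and divide the metric by the $N$-th root of its determinant. The third- and fourth-order Taylor coefficients of the metric are never computed: they drop out because a trace-free matrix is paired with a scalar matrix. The term that remains is minus a square, so no radial integral has to be evaluated. One error bound serves all $N\ge6$.

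2. **The reduction (Section 5).** We add to the energy a penalty $\frac12|b|^2$, where $b$ consists of $N+1$ local moments of $u$, and solve on all of $H^1(M)$. The penalty vanishes at critical parameters by the chain rule. There are no projections, parameter-dependent subspaces or Lagrange multipliers. Neither the bubble nor the remainder needs an estimate on its parameter derivatives.

Several ingredients are borrowed. I know from Brendle's work [4] the device of writing a metric of determinant one as the exponential of a trace-free tensor, the corresponding expansion of scalar curvature, and identity (9) below. The vanishing of the first-order term in the energy is also used by Ambrosetti and Malchiodi [1]. Those papers construct special metrics on the sphere, whereas the chart below makes the computation apply to any given metric.

Making a Fredholm operator invertible by a finite-rank term goes back to E. Schmidt (see [12], and compare [11]). Our penalty is a variational form of that device, analogous to a gauge-fixing term. Step 1 of Section 5 is the usual compactness argument.

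## 2. Notation and classical facts

Since the Yamabe invariant is positive,
$$\langle \phi,\psi\rangle=\int_M\big(g(\nabla\phi,\nabla\psi)+\alpha S_g\phi\psi\big)\,dv_g$$
is an equivalent inner product on $H^1(M)$. We write $\|\cdot\|$ for its norm and use it to identify $H^1(M)$ with its dual. The energy of (1) is the $C^2$ functional
$$J_\varepsilon(u)=\frac12\|u\|^2+\frac\varepsilon2\int_Mhu^2\,dv_g-\frac1{p+1}\int_Mu_+^{p+1}\,dv_g .$$

On $\mathbb R^N$ let $\Delta=\sum\partial_i^2$. The function $U(y)=(N(N-2))^{m/2}(1+|y|^2)^{-m}$ solves $-\Delta U=U^p$, and so does $U_\mu(x)=\mu^{-m}U(x/\mu)$. Let $D^{1,2}=\{f\in L^{p+1}(\mathbb R^N):\nabla f\in L^2\}$, a space in which $C_c^\infty$ is dense.

Besides Sobolev embeddings and linear elliptic theory, we use four classical facts.

**(F1)** In normal coordinates at $\xi$,
$$g_x(t,t)=|t|^2-\tfrac13R(t,x,t,x)+O(|x|^3|t|^2).$$
If $P$ is the Schouten tensor at $\xi$, the curvature tensor at $\xi$ decomposes as
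$$R(t,x,t,x)=W(t,x,t,x)+|x|^2P(t,t)-2(x\cdot t)P(x,t)+|t|^2P(x,x).$$

**(F2)** If $g=\lambda^{p-1}\hat g$, then $L_{\hat g}(\lambda u)=\lambda^pL_gu$ and $dv_g=\lambda^{p+1}dv_{\hat g}$.

**(F3)** The solutions in $D^{1,2}$ of $-\Delta f=pU^{p-1}f$ are exactly the linear combinations of
$$Z_0=mU+y\cdot\nabla U,\qquad Z_i=\partial_iU\quad(1\le i\le N).$$
See [3]. Indeed, $U^{p-1}dy^2$ is a round sphere of squared radius $N(N-2)/4$ in stereographic coordinates. The equation says that $f/U$ is an eigenfunction for its first nonzero eigenvalue, which is $p-1$. The functions $Z_k/U$ are multiples of the $N+1$ coordinate functions of the sphere.

**(F4)** An $H^1$ weak solution of $-\operatorname{div}_g\nabla u=Vu$ with $V\in L^{N/2}$ lies in $L^s$ for all $s<\infty$ (Brezis–Kato [5]).

We identify $T_\xi M$ with $\mathbb R^N$ using finitely many smooth local orthonormal frames, each extending smoothly past the closure of its domain. All constants, and all $O$ and $o$ terms, are uniform in $\xi$. Repeated indices are summed.

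## 3. A chart

For $\xi\in M$ define
$$\Theta_\xi(x)=\exp_\xi\big(x+c(x)\big),\qquad c(x)=\tfrac16|x|^2Px-\tfrac13P(x,x)\,x .$$
As a map on $T_\xi M$ this does not depend on the frame, and it is smooth in $(\xi,x)$. Fix $r_0>0$ such that every $\Theta_\xi$ embeds the ball $B=\{|x|\le r_0\}$.

Let $G$ be the matrix of $\Theta_\xi^*g$. Write
$$G=\lambda^{p-1}\hat g,\qquad \lambda^{p-1}=(\det G)^{1/N},$$
so that $\det\hat g=1$ and $\lambda(0)=1$. Let $a=\hat g^{-1}$, and let $\hat S$ be the scalar curvature of $\hat g$.

For $\phi\in H^1(M)$ put $\hat\phi=\lambda\cdot(\phi\circ\Theta_\xi)$. Then $\|\hat\phi\|_{H^1(B)}\le C\|\phi\|$. If $\psi$ is smooth and supported inside the chart, (F2) gives
$$\langle\phi,\psi\rangle=\int_B\big(a^{ij}\partial_i\hat\phi\,\partial_j\hat\psi+\alpha\hat S\hat\phi\hat\psi\big)\,dx,\qquad dv_g=\lambda^{p+1}dx. \tag{2}$$

Define the symmetric matrix $q_{ij}(x)=\frac13W_{ikjl}(\xi)x_kx_l$. Since $W$ is trace-free and has the symmetries of a curvature tensor,
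$$\operatorname{tr}q=0,\qquad q(x)x=0,\qquad\partial_iq_{ij}=0. \tag{3}$$

We have $\partial_kq_{ij}=\frac13(W_{ikjl}+W_{iljk})x_l$. The first Bianchi identity gives $W_{ikjl}-W_{iljk}=W_{ijkl}$, so the parallelogram law gives $\sum(W_{ikjl}+W_{iljk})^2=3|W|^2$. Hence
$$\text{the mean of }|\nabla q|^2\text{ over }\{|x|=r\}\text{ is }\frac{|W(\xi)|^2}{3N}\,r^2. \tag{4}$$

**Lemma 1.** *There is a smooth, symmetric, trace-free matrix $\sigma=q+O(|x|^3)$ such that*
$$a=I+\sigma+\tfrac12q^2+O(|x|^5),\qquad \hat S=-\partial_i\partial_j\sigma_{ij}-\tfrac14|\nabla q|^2+O(|x|^3).$$

*Proof.* All the expansions below are Taylor expansions of smooth functions, so they may be differentiated. From the definition of $c$,
$$2\,t\cdot c'(x)t=\tfrac13\big(|x|^2P(t,t)-2(x\cdot t)P(x,t)-2|t|^2P(x,x)\big).$$
Adding this to the expansion in (F1) gives
$$G=(1-P(x,x))I-q+O(|x|^3).$$
Since $\operatorname{tr}q=0$, it follows that $\hat g=I-q+O(|x|^3)$.

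Let $\sigma=\log a$. It is trace-free because $\det a=1$, and $\sigma=q+O(|x|^3)$. Expanding $a=e^\sigma$ gives the first formula.

Because $\det\hat g=1$, the Christoffel symbols of $\hat g$ satisfy $\Gamma^k_{kl}=0$. Therefore
$$\hat S=a^{ij}\partial_k\Gamma^k_{ij}-Q,\qquad\text{where } Q=a^{ij}\Gamma^k_{il}\Gamma^l_{jk}.$$
The identity $\partial_ka^{ij}=-\Gamma^i_{kl}a^{lj}-\Gamma^j_{kl}a^{il}$ gives $a^{ij}\Gamma^k_{ij}=-\partial_ja^{jk}$ and $(\partial_ka^{ij})\Gamma^k_{ij}=-2Q$. By the product rule,
$$\hat S=-\partial_i\partial_ja^{ij}+Q. \tag{5}$$

Next,
$$-2\Gamma^k_{il}=\partial_iq_{kl}+(\partial_lq_{ik}-\partial_kq_{il})+O(|x|^2).$$
The first term is symmetric in $k,l$ and the bracket is antisymmetric. So, up to $O(|x|^3)$,
$$4Q=|\nabla q|^2-\sum_{i,k,l}(\partial_lq_{ik}-\partial_kq_{il})^2=-|\nabla q|^2+2\,\partial_lq_{ik}\,\partial_kq_{il}.$$
Since $q$ is divergence-free, $\partial_lq_{ik}\,\partial_kq_{il}=\partial_k\partial_l(q^2)_{kl}$. Insert this and the expansion of $a$ into (5). The terms in $\partial_k\partial_l(q^2)_{kl}$ cancel, and the second formula follows. ∎

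## 4. The energy of a bubble

Fix a smooth radial function $0\le\chi\le1$, supported in the interior of $B$ and equal to $1$ for $|x|\le r_0/2$. For $z=(\mu,\xi)$, let $w_z$ be the function supported in $\Theta_\xi(B)$ with
$$\hat w_z=\chi U_\mu .$$
It does not depend on the frame, and $z\mapsto w_z$ is continuous into $H^1(M)$. Put $\ell(\mu)=|\log\mu|$ if $N=6$, and $\ell(\mu)=1$ if $N\ge7$.

**Proposition 2.** *There are constants $c_0$ and $A_2,A_3>0$, depending only on $N$, such that as $\varepsilon,\mu\to0$,*
$$J_\varepsilon(w_z)=c_0+A_2\,\varepsilon\mu^2h(\xi)-A_3\,\mu^4\ell(\mu)|W(\xi)|^2+o\big(\varepsilon\mu^2+\mu^4\ell(\mu)\big), \tag{6}$$
$$\|J_\varepsilon'(w_z)\|^2=o\big(\varepsilon\mu^2+\mu^4\ell(\mu)\big). \tag{7}$$

*Proof.* Let
$$I_k=\int_B|x|^kU_\mu^2\,dx=\mu^{k+2}\int_{|y|\le r_0/\mu}|y|^kU^2\,dy .$$
In polar coordinates the last integrand is asymptotic to a positive multiple of $r^{k+3-N}$ at infinity. Hence, for dimensional constants $C_0,C_2>0$,
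$$I_0\sim C_0\mu^2,\qquad I_2\sim C_2\mu^4\ell(\mu),\qquad I_3=o(I_2),\qquad\mu^{N-2}=O(I_3). \tag{8}$$

Write $v=\chi U_\mu$. Then $|x||\nabla v|\le CU_\mu$. Since $v$ is radial, (3) gives $q\nabla v=0$. For $|x|\ge r_0/2$, the function $v$ and its first two derivatives are $O(\mu^m)$.

*The energy.* By (2), Lemma 1 and two integrations by parts,
$$\begin{aligned}J_0(w_z)={}&\int\Big(\frac{|\nabla v|^2}2-\frac{v^{p+1}}{p+1}\Big)+\frac12\int\sigma_{ij}\big(\partial_iv\,\partial_jv-\alpha\,\partial_i\partial_j(v^2)\big)\\&-\frac\alpha8\int|\nabla q|^2v^2+O(I_3).\end{aligned}$$
The first integral is $c_0+O(\mu^{N-2})$, where $c_0$ is the Euclidean energy of $U$.

For the second, direct differentiation gives
$$\partial_iU_\mu\,\partial_jU_\mu-\alpha\,\partial_i\partial_j(U_\mu^2)=\frac{2\alpha(N-2)\,U_\mu^2}{\mu^2+|x|^2}\,\delta_{ij}. \tag{9}$$
Since $\sigma$ is trace-free, the second integrand vanishes for $|x|\le r_0/2$. The second integral is therefore $O(\mu^{N-2})$.

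Applying (4) to the third integral, we obtain
$$J_0(w_z)=c_0-\frac{\alpha}{24N}|W(\xi)|^2I_2+O(I_3).$$
Finally, $h$ is uniformly continuous, $\lambda(0)=1$ and $U\in L^2$, so
$$\int_Mhw_z^2\,dv_g=\int_B(h\circ\Theta_\xi)\,\lambda^{p-1}v^2\,dx=(h(\xi)+o(1))I_0 .$$
With (8), this proves (6), where $A_2=C_0/2$ and $A_3=\alpha C_2/(24N)$.

*The gradient.* For $\phi\in H^1(M)$, formula (2) gives
$$J_\varepsilon'(w_z)\phi=\int_B(a-I)\nabla v\cdot\nabla\hat\phi+\int_B(-\Delta v-v^p+\alpha\hat Sv)\,\hat\phi+\varepsilon\int_Mhw_z\phi\,dv_g .$$
In the first integral, $(a-I)\nabla v=(a-I-q)\nabla v=O(|x|^2U_\mu)$.

By Lemma 1 and (3), $\hat S=O(|x|)$. Also $-\Delta v-v^p$ vanishes for $|x|\le r_0/2$ and is $O(\mu^m)$ elsewhere. So the bracket in the second integral is $O(|x|U_\mu)$.

By Cauchy–Schwarz,
$$|J_\varepsilon'(w_z)\phi|\le CI_3^{1/2}\Big(\int_B|\nabla\hat\phi|^2+\frac{\hat\phi^2}{|x|}\Big)^{1/2}+C\varepsilon I_0^{1/2}\|\phi\| .$$
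Since $|x|^{-1}\in L^{N/2}(B)$, the Hölder and Sobolev inequalities bound the last integral by $C\|\phi\|^2$. Thus $\|J_\varepsilon'(w_z)\|^2\le C(I_3+\varepsilon^2I_0)$, and (7) follows from (8). ∎

## 5. A penalized functional

For $z=(\mu,\xi)$ with $\mu<r_0/2$, define the rescaling
$$T_zu(y)=\mu^m\hat u(\mu y),\qquad|y|\le r_0/\mu .$$
Then $T_zw_z=\chi(\mu\,\cdot)U$. By scale invariance,
$$\|T_zu\|_{L^{p+1}}+\|\nabla T_zu\|_{L^2}\le C\|u\| . \tag{10}$$

Let $B_1$ be the open unit ball. We choose $\Psi_0,\dots,\Psi_N\in C_c^\infty(B_1)$ with
$$\int\Psi_kU=0,\qquad\int\Psi_kZ_l=\delta_{kl}\qquad(0\le k,l\le N). \tag{11}$$
To do so, take a radial $0\le\zeta\in C_c^\infty(B_1)$ with $\int\zeta Z_1^2=1$, and put $\Psi_i=\zeta Z_i$ for $i\ge1$. The radial functions $U$ and $Z_0$ are linearly independent in $L^2(\zeta\,dy)$. So some combination $\Psi_0$ of $\zeta U$ and $\zeta Z_0$ satisfies $\int\Psi_0U=0$ and $\int\Psi_0Z_0=1$. The other relations hold by parity.

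For $u\in H^1(M)$, define
$$b_k(z,u)=\int_{B_1}\Psi_k\,T_zu\,dy,\qquad F(z,u)=J_\varepsilon(u)+\frac12\sum_{k=0}^Nb_k(z,u)^2 .$$
A change of frame fixes $b_0$ and acts orthogonally on $(b_1,\dots,b_N)$, so $F$ is globally defined. In a local frame, $b_k(z,\cdot)$ is integration over $M$ against a kernel that is jointly smooth in $z$ and the point of $M$. Hence $F$ is $C^2$.

By (10), $|b(z,u)|\le C\|u\|$. By (11), $b(z,w_z)=0$, and so
$$F(z,w_z)=J_\varepsilon(w_z),\qquad\partial_uF(z,w_z)=J_\varepsilon'(w_z). \tag{12}$$

**Proposition 3.** *There is $\delta>0$ such that for each $0<\varepsilon<\delta$ there is a $C^1$ map $z\mapsto u_z$ from $(0,\delta)\times M$ to $H^1(M)$ with the following properties. Put $j_\varepsilon(z)=F(z,u_z)$.*

1. *We have $\|u_z-w_z\|\le C\|J_\varepsilon'(w_z)\|$ and $|j_\varepsilon(z)-J_\varepsilon(w_z)|\le C\|J_\varepsilon'(w_z)\|^2$, with $C$ independent of $\varepsilon$ and $z$.*
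2. *If $z$ is a critical point of $j_\varepsilon$, then $J_\varepsilon'(u_z)=0$.*

*Proof.* **Step 1: for small $\varepsilon$ and $\mu$, the operator $A=\partial_u^2F(z,w_z)$ has a uniformly bounded inverse.** We have
$$\langle A\phi,\psi\rangle=\langle\phi,\psi\rangle+\int_M(\varepsilon h-pw_z^{p-1})\phi\psi\,dv_g+b(z,\phi)\cdot b(z,\psi).$$
Since $A$ is self-adjoint, it suffices to show that $\|A\phi\|\ge c\|\phi\|$ with a uniform $c>0$.

If this fails, there are $\varepsilon_n,\mu_n\to0$, points $\xi_n$ and unit vectors $\phi_n$ with $A_n\phi_n\to0$. By (10), a subsequence of $f_n=T_{z_n}\phi_n$ converges to some $f\in D^{1,2}$, weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$.

Given $\eta\in C_c^\infty(\mathbb R^N)$, for large $n$ let $\psi_n$ be the function supported in the chart with $T_{z_n}\psi_n=\eta$. After rescaling, the coefficients in (2) are $a(\mu_ny)$ and $\alpha\mu_n^2\hat S(\mu_ny)$. These tend locally uniformly to $I$ and $0$. So $\|\psi_n\|$ is bounded, and the limit of $\langle A_n\phi_n,\psi_n\rangle$ gives
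$$\int\big(\nabla f\cdot\nabla\eta-pU^{p-1}f\eta\big)+\sum_{k=0}^N\Big(\int\Psi_kf\Big)\Big(\int\Psi_k\eta\Big)=0 .$$

By density this holds for $\eta=Z_l$. For that choice the first integral vanishes by (F3), so (11) gives $\int\Psi_lf=0$ for every $l$. The equation now reads $-\Delta f=pU^{p-1}f$. By (F3), $f$ is a combination of the $Z_l$, and by (11) its coefficients are zero. Thus $f=0$.

For every $\rho>0$, Hölder's inequality and (10) give
$$\int_Mw_{z_n}^{p-1}\phi_n^2\,dv_g\le\int_{|y|<\rho}U^{p-1}f_n^2\,dy+C\|U\|_{L^{p+1}(|y|>\rho)}^{p-1}.$$
Letting $n\to\infty$ and then $\rho\to\infty$ shows that the left side tends to $0$. Therefore $\langle A_n\phi_n,\phi_n\rangle\ge1-o(1)$, a contradiction.

**Step 2: solving $\partial_uF=0$.** Since $0<p-1\le1$, we have $|s_+^{p-1}-t_+^{p-1}|\le|s-t|^{p-1}$ for real $s,t$. Consequently
$$\|\partial_u^2F(z,u)-A\|\le C\|u-w_z\|^{p-1}.$$
So the map $u\mapsto u-A^{-1}\partial_uF(z,u)$ has derivative of norm at most $\frac12$ on a closed ball about $w_z$ whose radius does not depend on $\varepsilon$ or $z$. By (12) and (7), it moves the centre by at most $C\|J_\varepsilon'(w_z)\|=o(1)$.

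By the contraction principle, $\partial_uF(z,\cdot)$ has exactly one zero $u_z$ in this ball, and $\|u_z-w_z\|\le C\|J_\varepsilon'(w_z)\|$. This zero is interior, and $\partial_u^2F$ is invertible there. The implicit function theorem and uniqueness show that $u_z$ is $C^1$ in $z$.

Since $\partial_u^2F$ is uniformly bounded on the ball, Taylor's formula and (12) give the estimate for $j_\varepsilon$. This proves property 1. By (10) we also have
$$T_zu_z\to U\quad\text{in }H^1(B_1)\text{ as }\varepsilon,\mu\to0. \tag{13}$$

**Step 3: the penalty vanishes at critical points of $j_\varepsilon$.** Let $e_1,\dots,e_N$ be the local frame. Consider the derivatives in $z$ given by $D_0=\mu\partial_\mu$ and $D_i=\mu e_i$, where $e_i$ acts on the variable $\xi$.

For a fixed smooth $u$, the chain rule applied to $\hat u=\lambda\cdot(u\circ\Theta_\xi)$ gives
$$e_i\hat u=X_i\cdot\nabla\hat u+\kappa_i\hat u,\qquad X_i=(d_x\Theta_\xi)^{-1}(e_i\Theta_\xi),\qquad\kappa_i=\frac{e_i\lambda-X_i\cdot\nabla\lambda}{\lambda}.$$
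The coefficients $X_i$ and $\kappa_i$ are smooth in $(\xi,x)$. Since $\Theta_\xi(0)=\xi$ and $d_0\Theta_\xi$ is the identity of $T_\xi M$, the vector $X_i(0)$ is the $i$-th standard basis vector.

With $f=T_zu$, it follows that
$$D_0b_k=\int\Psi_k\,(mf+y\cdot\nabla f),\qquad D_ib_k=\int\Psi_k\big(X_i(\mu y)\cdot\nabla f+\mu\kappa_i(\mu y)f\big).$$
These partial derivatives are taken with $u$ fixed. By density the formulas hold for all $u\in H^1(M)$. Evaluating them at $u=u_z$ and using (13) and (11), we get
$$(D_lb_k)(z,u_z)=\int\Psi_kZ_l+o(1)=\delta_{kl}+o(1).$$
This matrix is invertible if $\delta$ is small.

Now let $z$ be a critical point of $j_\varepsilon$. Since $\partial_uF(z,u_z)=0$ and $J_\varepsilon$ does not depend on $z$,
$$0=D_lj_\varepsilon(z)=\sum_{k=0}^N b_k(z,u_z)\,(D_lb_k)(z,u_z)\qquad(0\le l\le N).$$
Hence $b(z,u_z)=0$, and so $J_\varepsilon'(u_z)=\partial_uF(z,u_z)=0$. ∎

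## 6. Proof of the theorem

**(a)** For small $\varepsilon$ choose $\mu_\varepsilon$, tending to $0$ with $\varepsilon$, such that
$$\frac{A_3}{c_3}\,\mu_\varepsilon^2\,\ell(\mu_\varepsilon)=\frac{A_2}{c_2}\,\varepsilon .$$
We have $\ell(d\mu_\varepsilon)/\ell(\mu_\varepsilon)\to1$ locally uniformly in $d>0$. By Propositions 2 and 3, the $C^1$ functions
$$\mathcal J_\varepsilon(d,\xi)=\frac{c_2}{A_2\,\varepsilon\mu_\varepsilon^2}\big(j_\varepsilon(d\mu_\varepsilon,\xi)-c_0\big)$$
converge to $\widetilde E$ uniformly on compact subsets of $(0,\infty)\times M$.

Take compact neighbourhoods $K_n$ decreasing to $\mathcal D$. By stability there are $\varepsilon_n\downarrow0$ such that $\mathcal J_\varepsilon$ has a critical point in $K_n$ whenever $\varepsilon\le\varepsilon_n$. For $\varepsilon_{n+1}<\varepsilon\le\varepsilon_n$, choose such a point $(d_\varepsilon,\xi_\varepsilon)$. Put $z_\varepsilon=(d_\varepsilon\mu_\varepsilon,\xi_\varepsilon)$ and $u_\varepsilon=u_{z_\varepsilon}$.

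By Proposition 3, $u_\varepsilon$ is a weak solution of $L_gu+\varepsilon hu=u_+^p$. It is nonzero by (13). For small $\varepsilon$ the operator $L_g+\varepsilon h$ is coercive, so testing with the negative part gives $u_\varepsilon\ge0$. By (F4) and linear elliptic regularity, $u_\varepsilon\in C^{2,\theta}(M)$. The strong maximum principle gives $u_\varepsilon>0$.

By (13) again, there is $c>0$ such that
$$\max_{|x|\le d_\varepsilon\mu_\varepsilon}u_\varepsilon\big(\Theta_{\xi_\varepsilon}(x)\big)\ge c\,(d_\varepsilon\mu_\varepsilon)^{-m}\longrightarrow\infty .$$
Every sequence $\varepsilon\to0$ has a subsequence along which $(d_\varepsilon,\xi_\varepsilon)$ converges to some $(d_0,\xi_0)\in\mathcal D$. Along that subsequence, $u_\varepsilon$ blows up at $\xi_0$.

**(b)** Let $\omega=\inf\{|W(\xi)|:h(\xi)>0\}>0$. The continuous function $h_+/\max(|W|,\omega)$ equals $E$ on $\{h>0\}$ and vanishes elsewhere. So $E$ attains its maximum $E_*>0$ on a nonempty compact set $M_*\subset\{h>0\}$.

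Where $h\le0$ we have $\widetilde E\le0$. Where $h>0$,
$$\widetilde E=\frac{c_2^2}{4c_3}E^2-c_3\Big(d^2|W|-\frac{c_2}{2c_3}E\Big)^2 .$$
The set of global maximum points of $\widetilde E$ is therefore the nonempty compact set
$$\mathcal D=\Big\{(d,\xi):\ \xi\in M_*,\ \ d^2=\frac{c_2E_*}{2c_3|W(\xi)|}\Big\}.$$

If $K$ is a compact neighbourhood of $\mathcal D$, then $\max_{\partial K}\widetilde E<\max_K\widetilde E$. Any $C^1$ function close enough to $\widetilde E$ in $C^0(K)$ thus has an interior maximum, which is a critical point. So $\mathcal D$ is stable, and (a) applies. ∎

## References

[1] A. Ambrosetti and A. Malchiodi, *A multiplicity result for the Yamabe problem on $S^n$*, J. Funct. Anal. 168 (1999), 529–561.

[2] T. Aubin, *Équations différentielles non linéaires et problème de Yamabe concernant la courbure scalaire*, J. Math. Pures Appl. 55 (1976), 269–296.

[3] G. Bianchi and H. Egnell, *A note on the Sobolev inequality*, J. Funct. Anal. 100 (1991), 18–24.

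[4] S. Brendle, *Blow-up phenomena for the Yamabe equation*, J. Amer. Math. Soc. 21 (2008), 951–979; arXiv:0905.3840.

[5] H. Brezis and T. Kato, *Remarks on the Schrödinger operator with singular complex potentials*, J. Math. Pures Appl. 58 (1979), 137–151.

[6] P. Esposito, A. Pistoia and J. Vétois, *Blow-up solutions for linear perturbations of the Yamabe equation*, in Concentration Analysis and Applications to PDE, Trends Math., Birkhäuser, 2013, 29–47; arXiv:1210.6165.

[7] P. Esposito, A. Pistoia and J. Vétois, *The effect of linear perturbations on the Yamabe problem*, Math. Ann. 358 (2014), 511–560; arXiv:1210.7979.

[8] J. M. Lee and T. H. Parker, *The Yamabe problem*, Bull. Amer. Math. Soc. 17 (1987), 37–91.

[9] F. Robert and J. Vétois, *Examples of non-isolated blow-up for perturbations of the scalar curvature equation on non locally conformally flat manifolds*, J. Differential Geom. 98 (2014), 349–356; arXiv:1301.3029.

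[10] F. Robert and J. Vétois, *A general theorem for the construction of blowing-up solutions to some elliptic nonlinear equations via Lyapunov–Schmidt's finite-dimensional reduction*, in the same volume as [6], 85–116.

[11] L. Simon, *Asymptotics for a class of non-linear evolution equations, with applications to geometric problems*, Ann. of Math. 118 (1983), 525–571.

[12] M. M. Vainberg and V. A. Trenogin, *Theory of Branching of Solutions of Non-linear Equations*, Noordhoff, 1974.
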